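\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcounter{item}[section]
\renewcommand{\theitem}{\thesection.\arabic{item}}
\newcommand{\point}[1]{\smallskip\refstepcounter{item}{\bf \theitem. #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\bH}{\mathbf H}
\newcommand{\be}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
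\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Calogero--Moser operators over the complex field

\smallskip

and a Hankel transform for complex reflection groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Let $W$ be an arbitrary finite complex reflection group. Its quantum
Calogero--Moser Hamiltonians are holomorphic differential operators, and their
formal adjoints in $L^2(\C^n)^W$ are antiholomorphic. For all real couplings in
an explicit convex polyhedron we prove that these operators have commuting
normal extensions. We diagonalize them by a bispectral unitary operator, which
plays the role of the Hankel--Dunkl transform for $W$. The proof computes no
eigenfunctions; it rests on one distinguished solution of a
Knizhnik--Zamolodchikov system. We also obtain a positive twisted trace on the
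spherical rational Cherednik algebra of $W$.}

\section{Introduction}

\point{Spectral problem.}
Let $V=\C^n$, $x\cdot\xi=\sum x_j\xi_j$, $|x|^2=x\cdot\ov x$. Let
$W\subset \mathrm U(n)$ be a finite group generated by complex reflections, and
let $R$ be the set of all reflections in $W$. For $s\in R$ put
$\lambda_s=\det s$, choose a unit vector $v_s$ with $sv_s=\lambda_sv_s$, and set
$\alpha_s(x)=x\cdot\ov v_s$. The hyperplanes $\alpha_s=0$ are called {\it mirrors},
and $\dot V$ is the complement of their union. A {\it coupling} is a function
$k:R\to\C$ that is constant on conjugacy classes. We write
$$
c_s=\frac{2k_s}{1-\lambda_s^{-1}},\qquad k^t_s=k_{s^{-1}},\qquad M=\sum_{s\in R}|c_s|.
$$
Dependence on the coupling is indicated, when necessary, by square brackets.

The Dunkl operators
\begin{equation}
T_j=\frac{\partial}{\partial x_j}-\sum_{s\in R}c_s\,\frac{\ov v_{s,j}}{\alpha_s(x)}\,s,
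\qquad (su)(x)=u(s^{-1}x),
\label{eq:T}
\end{equation}
commute with one another \cite{DO}, \cite{EG}. Let $\cP$ be the algebra of
polynomials $p(\xi)$ invariant under all substitutions $\xi\mapsto\ov w\xi$,
$w\in W$. For $p\in\cP$ the restriction of $p(T)$ to $W$-invariant functions is a
holomorphic differential operator $L_p$ on $\dot V$ with leading part
$p(\partial)$. These are the {\it Calogero--Moser Hamiltonians} of $W$. For a real
group $W$ one of them is
$$
\sum_j\frac{\partial^2}{\partial x_j^2}-\sum_{s\in R}\frac{k_s(k_s-1)}{\alpha_s(x)^2}.
$$

We regard the $L_p$ as operators in the space $\cH=L^2(V)^W$ of invariant
functions, square integrable for the Lebesgue measure of $V=\R^{2n}$. Their initial
domain is $\cD=C_c^\infty(\dot V)^W$. The formal adjoints $L_p^+$ are
antiholomorphic operators. Hence all the symmetric operators
\begin{equation}
\tfrac12(L_p+L_p^+),\qquad \tfrac1{2i}(L_p-L_p^+),\qquad p\in\cP,
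\label{eq:ReIm}
\end{equation}
commute on $\cD$. We ask whether they have self-adjoint extensions that commute in
the sense of Nelson, that is, have commuting spectral projections. Formal
commutativity does not imply this \cite{Nel}.

A {\it flat} is an intersection $Z\ne V$ of mirrors. Let $W_Z$ be its pointwise
stabilizer and $E$ the Euler operator. On the polynomials on $Z^\perp$ consider
\begin{equation}
\mathbf h_Z=E+\tfrac12\dim Z^\perp+\sum_{s\in R\cap W_Z}c_s\,s^{-1}.
\label{eq:hZ}
\end{equation}
Let $\Pi_\C$ be the set of couplings for which all eigenvalues of all the
$\mathbf h_Z$ have positive real parts, and let $\Pi$ be the set of real-valued
$k\in\Pi_\C$. The sum in (\ref{eq:hZ}) is central in $\C[W_Z]$, so each irreducible
representation of $W_Z$ gives one linear inequality. Thus $\Pi_\C$ and $\Pi$ are
open convex polyhedra containing $0$. For real $k$, the substitution $k\mapsto k^t$
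replaces this sum by its adjoint, so it preserves $\Pi$.

\begin{theorem}
\label{th:main}
Let $W$ be any finite complex reflection group and $k\in\Pi$. Then the operators
{\rm(\ref{eq:ReIm})} have self-adjoint extensions commuting in the sense of Nelson.
If $p_1,\dots,p_n$ generate $\cP$, then the joint spectrum of the resulting normal
operators $L_{p_1},\dots,L_{p_n}$ is $\C^n$. It is simple, and its spectral type is
the Lebesgue measure.
\end{theorem}

\point{Earlier work.}
Our starting point is the paper of Molchanov and Neretin \cite{MN}. They solved
this problem for the Gauss hypergeometric operator on the complex plane and its
adjoint. Commutativity appears there at the end of an explicit inversion of an
index transform. The authors note the lack of an a priori argument, and suggest
that their problem belongs to a larger family. Related systems of holomorphic and
antiholomorphic operators occur in \cite{EFK} and \cite{SS}.

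If $W$ is real, the $L_p$ can be restricted to $\R^n$, where they are diagonalized
by the transform of Dunkl \cite{Dun} and de Jeu \cite{dJ}. An irreducible group that
is not real has no invariant real form of $V$, and this theory has no direct
extension to it. Theorem \ref{th:main} shows that over the complex field all
reflection groups are on the same footing. For cyclic $W$ the corresponding Hankel
transforms are known from the representation theory of $\mathrm{GL}_m(\C)$, see
\cite{GGP} for $m=2$ and \cite{Qi} in general. We know of no earlier construction
for general $W$. Our argument is uniform in $W$ and uses neither the classification
nor a realization of $L_p$ as radial parts.

\point{The vacuum.}
Put $U_w(x)=x\cdot\ov{wx}$ and $\delta(x)=\min_{w\ne1}|x-wx|$. The function $\delta$
is comparable with the distance to the mirrors. Consider the following system for
$|W|$ functions $F_w$ on $\dot V$:
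\begin{equation}
dF_w=-F_w\,dU_w+\sum_{s\in R}c_s\bigl(F_{sw}\,d\log\alpha_s+F_{ws}\,d\log\ov\alpha_s\bigr).
\label{eq:KZ}
\end{equation}

\begin{theorem}
\label{th:vacuum}
For every complex coupling, {\rm(\ref{eq:KZ})} has a unique single-valued solution
such that
\begin{equation}
F_w(x)=e^{-|x|^2}\bigl(\delta_{w,1}+O(\delta(x)^{-2})\bigr)\qquad\text{for }\delta(x)\ge1.
\label{eq:far}
\end{equation}
It is an entire function of $k$, and on all of $\dot V$
\begin{equation}
|F_w(x)|\le C\,e^{-|x|^2}\bigl(1+\delta(x)^{-2M}\bigr).
\label{eq:crude}
\end{equation}
Both estimates are locally uniform in $k$. Moreover,
\begin{equation}
F_{gwg^{-1}}(gx)=F_w(x),\qquad \ov{F_w[k]}=F_{w^{-1}}[\,\ov k^{\,t}].
\label{eq:equiv}
\end{equation}
\end{theorem}

We call the invariant function
$$
\psi=\psi[k]=\frac1{|W|}\sum_wF_w
$$
the {\it vacuum}. For $k=0$ it is a multiple of $e^{-|x|^2}$. For $W=\{\pm1\}$,
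$n=1$, it equals $(2\pi)^{-1/2}|x|\,K_{k-1/2}(|x|^2)$, where $K_\nu$ is the Macdonald
function.

\point{Spectral decomposition.}
Let $\bH_k$ be the rational Cherednik algebra, generated by the $x_j$, the $T_j$
and $W$. Put $\be=|W|^{-1}\sum w$. The {\it spherical algebra} $A_k=\be\bH_k\be$ is an
algebra of invariant holomorphic differential operators on $\dot V$. It contains
the $L_p$ and the invariant polynomials in $x$. Formal transposition $a\mapsto a^t$
with respect to the Lebesgue measure maps $A_k$ onto $A_{k^t}$. Define
$$
\cS_k=A_k\,\psi[k].
$$

\begin{theorem}
\label{th:transform}
Let $k\in\Pi$.

{\rm a)} The space $\cS_k$ is dense in $\cH$, and the formula
\begin{equation}
\cF_k\bigl(a\,\psi[k]\bigr)=a^t\,\psi[k^t],\qquad a\in A_k,
\label{eq:F}
\end{equation}
defines a unitary operator in $\cH$. Its inverse is $\cF_{k^t}$.

{\rm b)} The space $\cS_k$ is invariant under $L_p$, $L_p^+$ and the multiplications by
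$p(\ov x)$, $\ov{p(\ov x)}$. Denoting the argument of $\cF_ku$ by $y$, we have on $\cS_k$
\begin{align}
\cF_k\,L_p[k]&=p(\ov y)\,\cF_k, &\cF_k\,L_p^+[k]&=\ov{p(\ov y)}\,\cF_k,
\label{eq:diag}\\
\cF_k\,p(\ov x)&=L_p[k^t]\,\cF_k, &\cF_k\,\ov{p(\ov x)}&=L_p^+[k^t]\,\cF_k.
\label{eq:dual}
\end{align}

{\rm c)} The operators {\rm(\ref{eq:ReIm})} are essentially self-adjoint on $\cS_k$. Their
closures commute in the sense of Nelson and extend the operators given on $\cD$.

{\rm d)} There is a real analytic $W\times W$-invariant function $\cB$ on
$\dot V\times\dot V$ such that
$$
\cF_ku(y)=\int_V\cB(y,x)\,u(x)\,dx,\qquad u\in\cD.
$$
In the variable $x$ it satisfies $L_p^t\cB=p(\ov y)\cB$ and $\ov{L_p}\,\cB=\ov{p(\ov y)}\,\cB$.
In the variable $y$ it satisfies $L_p[k^t]\cB=p(\ov x)\cB$ and
$L_p^+[k^t]\cB=\ov{p(\ov x)}\,\cB$.
\end{theorem}

Relations (\ref{eq:diag})--(\ref{eq:dual}) express bispectrality. The kernel $\cB$ is a
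single-valued common solution of a holomorphic and an antiholomorphic Bessel
system, and it has the role that ${}_2F_1^{\C}$ has in \cite{MN}. For $k=0$ we get
the Fourier transform with kernel $\pi^{-n}\exp(y\cdot\ov x-x\cdot\ov y)$, restricted to
invariant functions.

\point{The domain of couplings.}
For a mirror $H$ with $|W_H|=m$ put
$$
\mu_{H,j}=j+\sum_{s\in W_H,\,s\ne1}c_s\lambda_s^{\,j},\qquad j=0,\dots,m-1.
$$

\begin{proposition}
\label{pr:domain}
{\rm a)} Suppose that for every $H$ the vector $(\Re\mu_{H,0},\dots,\Re\mu_{H,m-1})$ lies
in the convex hull of the permutations of $(0,1,\dots,m-1)$. Then $k\in\Pi_\C$. In
particular, for real $W$ the domain $\Pi$ contains the cube $0\le k_s\le1$.

{\rm b)} If $W$ is real and irreducible with Coxeter number $h$, then a constant coupling
belongs to $\Pi$ if and only if $-1/h<k<1+1/h$.
\end{proposition}

For $W=\{\pm1\}$ the substitution $z=x^2$ and a change of gauge turn our operator into a
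multiple of $z\partial^2+(k+\frac12)\partial$. This is the leading part at $z=0$ of the operator
of \cite{MN} with $a+b=k+\frac12$, and $\Pi$ is their interval $0<a+b<2$.

\point{Positive traces.}
For real $k$ the algebra $\bH_k$ has an antilinear automorphism $\rho$ with
$$
\rho(x_j)=T_j,\qquad\rho(T_j)=-x_j,\qquad\rho(w)=w.
$$

\begin{theorem}
\label{th:trace}
For $k\in\Pi$ the functional $\Tr(a)=\int_V(a\psi)\,\ov\psi\,dx$ on $A_k$ satisfies
$$
\Tr(ba)=\Tr\bigl(a\,\rho^2(b)\bigr),\qquad \Tr\bigl(\rho(a)\,a\bigr)>0\quad\text{for }a\ne0.
$$
\end{theorem}

Such traces correspond to unitary short star-products, see \cite{ES}. Beem, Peelaers
and Rastelli \cite{BPR} predicted these products for the symplectic singularities
coming from superconformal field theory. For cyclic $W$ positive traces were classified
in \cite{EKRS}. Theorem \ref{th:trace} gives one for every singularity
$(V\oplus V^*)/W$.

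\point{The structure of the proofs.}
We look for a vector on which the holomorphic and the antiholomorphic algebras
generate the same space. This idea comes from the theory of spherical representations
of complex groups and from Gaiotto's sphere quantization \cite{Gai}. Formula (\ref{eq:F})
imitates the modular conjugation of Tomita and Takesaki.

The existence of such a vector has a simple reason. Solutions of (\ref{eq:KZ}) behave at
infinity like $e^{-U_w}$, and $\Re U_w<U_1$ on $\dot V$ for $w\ne1$. So one solution is
smaller than all the others along every ray, and it cannot have monodromy
(Section \ref{s:vacuum}). In Section \ref{s:estimate} we show by induction over flats that
$\cS_k\subset\cH$. In Section \ref{s:symmetry} we justify integration by parts, first for
small $k$ and then by analytic continuation. In Section \ref{s:density} we show that
$\cS_k$ is dense. After this, unitarity takes one line (Section \ref{s:unitary}).
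Proposition \ref{pr:domain} is proved in Section \ref{s:domain}.

\point{Final remarks.}
Our Hamiltonians are rational. In rank one they are confluent forms of hypergeometric
operators, so the theorems above do not contain those of \cite{MN}. We do not claim that
the condition $k\in\Pi$ is necessary in Theorem \ref{th:main}, and we do not have a closed
formula for $\cB$.

\section{Preliminaries. Two commuting Cherednik algebras}

This section fixes the algebraic and geometric setting.

\point{Relations and transposition.}
The operators (\ref{eq:T}) differ from those of \cite{DO}, \cite{EG} by the closed invariant
form $\sum c_s\,d\log\alpha_s$, so they obey the same relations. The $x_j$ commute, the
$T_j$ commute, $W$ transforms the $T_j$ in the same way as the $\ov x_j$, and
\begin{equation}
[T_j,x_i]=\delta_{ij}+2\sum_{s\in R}k_s\,v_{s,i}\,\ov v_{s,j}\,s.
\label{eq:rel}
\end{equation}
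These are defining relations of $\bH_k$ \cite{EG}. For real $k$ they are preserved by $\rho$.

Transposition reverses products, and $x_j^t=x_j$, $\partial_j^t=-\partial_j$, $w^t=w^{-1}$.
Since $(\alpha_s^{-1}s)^t=\lambda_s^{-1}\alpha_s^{-1}s^{-1}$, we get
\begin{equation}
T_j[k]^t=-T_j[k^t].
\label{eq:transpose}
\end{equation}

Let $W$ act on a second set of variables $\xi$ by the matrices $\ov w$, and put
$\ov\alpha_s(\xi)=\xi\cdot v_s$. The Dunkl operators of this representation are
$$
\ov T_j[k]=\frac\partial{\partial\xi_j}-\sum_{s\in R}\frac{2k_s}{1-\lambda_s}\,
\frac{v_{s,j}}{\ov\alpha_s(\xi)}\,s.
$$
In $\ov T_j[k^t]$ the numerical coefficient of $s$ equals $c_{s^{-1}}$. We denote the
corresponding algebras by $\ov\bH_k$ and $\ov A_k$. The analog of (\ref{eq:transpose})
holds for them.

\point{The doubled space.}
Put
$$
X=\{(x,\ov{wx}):\ x\in\dot V,\ w\in W\}\subset V\times V.
$$
This is a disjoint union of $|W|$ totally real sheets. We equip each of them with the
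Lebesgue measure in $x$. The differentials $dx_j$, $d\xi_j$ form a basis of complex $1$-forms
on each sheet, so $\partial/\partial x_j$ and $\partial/\partial\xi_j$ act on $C^\infty(X)$. The
group $W\times W$ acts on $X$ and preserves the measure. Therefore $\bH_k$ and
$\ov\bH_{k'}$ act on $C^\infty(X)$ for any $k$, $k'$, and these two actions commute.

Restriction to the sheet $\xi=\ov x$ identifies $W\times W$-invariant functions on $X$ with
$W$-invariant functions on $\dot V$. On these functions $A_k$ acts by holomorphic differential
operators and $\ov A_{k'}$ by antiholomorphic ones. For real $k$, complex conjugation
$b\mapsto\ov b$ maps $A_k$ onto $\ov A_k$. In particular $L_p^+=\ov{L_p^t}\in\ov A_{k^t}$.

\point{Distances.}
By Steinberg's theorem \cite{St}, the fixed space $V^g$ of any $g\ne1$ is a flat, and each
$W_Z$ is generated by reflections. We also use two facts of linear algebra. The quantity
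$|gx-x|$ is comparable with $\dist(x,V^g)$. If $y\in Z$ and a mirror $H$ does not contain
$Z$, then $\dist(y,H)$ is comparable with $\dist(y,Z\cap H)$. We write $\la x\ra=1+|x|$.

\section{The vacuum}
\label{s:vacuum}

We prove Theorem \ref{th:vacuum} and describe the space $\cS_k$.

\point{Flatness.}

\begin{lemma}
The system {\rm(\ref{eq:KZ})} is completely integrable.
\end{lemma}

{\sc Proof.} Write it as $dF=(-dU+\Omega'+\Omega'')F$, where $U$ is diagonal and $\Omega'$,
$\Omega''$ contain the terms with $F_{sw}$ and $F_{ws}$ respectively. The three forms are
closed, and $dU\wedge dU=0$. The equalities $\Omega'\wedge\Omega'=\Omega''\wedge\Omega''=0$ express
the flatness of the usual Knizhnik--Zamolodchikov connection \cite{BMR}. Left and right
translations commute, so $\Omega'\wedge\Omega''+\Omega''\wedge\Omega'=0$.

It remains to consider $dU$ and $\Omega=\Omega'+\Omega''$. Let $s'=w^{-1}sw$, so that $sw=ws'$.
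The function
$$
U_w-U_{sw}=(1-\lambda_s^{-1})\,\alpha_s(x)\,\ov{\alpha_s(wx)}
$$
is proportional to $\alpha_s\ov\alpha_{s'}$. Hence the entry of $\Omega$ in position $(w,sw)$ is
$c_s\,d\log(U_w-U_{sw})$. The same entry of $dU\wedge\Omega+\Omega\wedge dU$ is then
$c_s\,d(U_w-U_{sw})\wedge d\log(U_w-U_{sw})=0$. \hfill$\square$

\point{The equation on a ray.}
Let $x=\sqrt r\,\omega$ with $\omega\in\dot V$, $|\omega|=1$, and put $G=e^{|x|^2}F$. On the ray,
(\ref{eq:KZ}) becomes
\begin{equation}
\frac{dG_w}{dr}=\gamma_wG_w+\frac1r(\mathsf cG)_w,\qquad
(\mathsf cG)_w=\sum_sc_sG_{sw},\quad\gamma_w=1-U_w(\omega).
\label{eq:ray}
\end{equation}
Here $\|\mathsf c\|\le M$ and $\gamma_1=0$. For $w\ne1$ we have
$\Re\gamma_w=\frac12|\omega-w\omega|^2\ge\nu$, where $\nu=\frac12\delta(\omega)^2$. Note that
$\nu r=\frac12\delta(x)^2$.

\begin{lemma}
\label{l:ray}
Equation {\rm(\ref{eq:ray})} has a solution $G^0$ with $G^0_w=\delta_{w,1}+O(1/\nu r)$ for
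$\nu r\ge C$, where the constants depend only on a bound for $M$. It is entire in $k$. Any
solution that is $o(e^{\nu r/2})$ is a multiple of $G^0$.
\end{lemma}

{\sc Proof.} For a bounded function $G$ on $[r_0,\infty)$ and $w\ne1$ put
$$
\Gamma_wG(r)=-\int_r^\infty e^{-(t-r)\gamma_w}(\mathsf cG)_w(t)\,\frac{dt}t.
$$
Then $|\Gamma_wG(r)|\le M\|G\|_\infty/\nu r$. The right-hand sides of the equations
$$
G_w=\Gamma_wG\quad(w\ne1),\qquad G_1=1-\sum_sc_s\int_r^\infty\Gamma_sG(t)\,\frac{dt}t
$$
define a contraction if $\nu r_0\ge2(1+M)^2$. Its fixed point is the required solution $G^0$.
The iterations converge locally uniformly in $k$.

Enlarge $r_0$ so that $G_1^0(r_0)\ne0$ and $\nu r_0\ge4M$. Let $G$ be a solution independent
of $G^0$. After subtracting a multiple of $G^0$ we may assume $G_1(r_0)=0$. Put
$P=\sum_{w\ne1}|G_w|^2$ and $Q=P-|G_1|^2$, so that $Q(r_0)>0$. As long as $Q>0$,
$$
\frac{dQ}{dr}\ge2\nu P-\frac{2M}r|G|^2\ge\Bigl(2\nu-\frac{4M}r\Bigr)P\ge\nu Q.
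$$
Therefore $|G|^2\ge Q\ge Q(r_0)e^{\nu(r-r_0)}$. \hfill$\square$

\point{Proof of Theorem \ref{th:vacuum}.}
Lemma \ref{l:ray} defines $G^0$ on every ray, hence on $\dot V$. We must show that
$e^{-|x|^2}G^0$ satisfies the whole system. Fix a ray $\omega_0$. By flatness, the restriction of
$G^0$ to it extends to a solution $G$ on a conic neighborhood. Along the sphere of radius
$\sqrt r$, the coefficients of the system in the angular variables are $O(1+r)$. Hence
$$
|G(\sqrt r\,\omega)|\le Ce^{Cr|\omega-\omega_0|}\qquad\text{for }r\ge1.
$$
For $\omega$ close to $\omega_0$, Lemma \ref{l:ray} gives $G=\kappa(\omega)G^0$ with a locally
bounded $\kappa$. The equation with $w=1$ reads $dG_1=\sum c_sG_s\,d\log|\alpha_s|^2$, and
$G_s=O(1/r)$. So $G_1(\sqrt r\,\omega)-G_1(\sqrt r\,\omega_0)\to0$ as $r\to\infty$, which means
$\kappa=1$.

Thus $F=e^{-|x|^2}G^0$ is a single-valued solution, and it is unique by Lemma \ref{l:ray}.
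Since $\Re\gamma_w\ge0$, equation (\ref{eq:ray}) implies $r\frac d{dr}|G|^2\ge-2M|G|^2$. Integrating
this inward from the point of the ray where $\nu r=C$, we obtain (\ref{eq:crude}), and then
(\ref{eq:far}) in the whole stated range. The functions $F_{gwg^{-1}}(gx)$ satisfy (\ref{eq:KZ}).
The functions $\ov{F_{w^{-1}}}$ satisfy it with $c_s$ replaced by $\ov{c_{s^{-1}}}$, that is, with
the coupling $\ov k^{\,t}$. Uniqueness gives (\ref{eq:equiv}). \hfill$\square$

\point{The module generated by the vacuum.}
Define $f=f[k]$ on $X$ by $f(x,\ov{wx})=F_w(x)$. By (\ref{eq:equiv}), $f$ is invariant under the
diagonal subgroup of $W\times W$. Consequently $F_w(x)=f(w^{-1}x,\ov x)$, and
$$
f(s^{-1}x,\ov{wx})=F_{sw}(x),\qquad f(w^{-1}x,\ov{s^{-1}x})=F_{ws^{-1}}(x).
$$
So the $(1,0)$-part and the $(0,1)$-part of (\ref{eq:KZ}) take the form
\begin{equation}
T_j[k]\,f=-\xi_jf,\qquad\ov T_j[k^t]\,f=-x_jf.
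\label{eq:f}
\end{equation}
Also $(1\otimes w)f=(w^{-1}\otimes1)f$, and
$\psi=(\be\otimes1)f=(1\otimes\be)f=(\be\otimes\be)f$.

Let $\cM_k$ be the span of the functions $\phi\cdot(g\otimes g')f$, where $\phi(x,\xi)$ is a
polynomial and $g,g'\in W$. By (\ref{eq:rel}) and (\ref{eq:f}),
$$
\cM_k=\bH_kf=\ov\bH_{k^t}f.
$$
For $x\in\dot V$ let $O_x=Wx\times\ov{Wx}\subset X$. For a function $\phi$ defined on $O_x$ put
$$
\ell_x(\phi)=\frac1{|W|^2}\sum_{O_x}\phi f.
$$
We denote by $\ell(\phi)$ the function $x\mapsto\ell_x(\phi)$; thus
$\ell(\phi)=(\be\otimes\be)(\phi f)$. For $a\in\bH_k$ we have $(\be\otimes\be)af=(\be a\be)\psi$, and
similarly for $a\in\ov\bH_{k^t}$. Therefore
\begin{equation}
\cS_k=A_k\psi=\ov A_{k^t}\psi=\{\ell(\phi):\ \phi\text{ is a polynomial}\}.
\label{eq:S}
\end{equation}
Applying $\be\otimes\be$ to $p(T)f=p(-\xi)f$, we get
\begin{equation}
L_p\psi=p(-\ov x)\,\psi.
\label{eq:Lpsi}
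\end{equation}

\section{Estimates near the mirrors}
\label{s:estimate}

For $k\in\Pi$ the individual functions $F_w$ need not be square integrable. We show that
their most singular parts cancel in $\ell(\phi)$.

\point{The statement.}
Let $O_x(r)$ be the set of all $(x',\xi')$ such that $|x'-x_1|<r$ and $|\xi'-\xi_1|<r$ for some
$(x_1,\xi_1)\in O_x$.

\begin{proposition}
\label{pr:estimate}
For $k\in\Pi_\C$ there are a function $K\ge0$ on $\dot V$ and a number $m_0$ such that
$K\la x\ra^{-m_0}\in L^2(V)$ and
\begin{equation}
|\ell_x(\phi)|\le K(x)\,e^{-|x|^2}\sup_{O_x(1)}|\phi|
\label{eq:estimate}
\end{equation}
for all entire $\phi$. The number $m_0$ and the norm of $K\la x\ra^{-m_0}$ are locally bounded
in $k$.
\end{proposition}

Throughout this section $k$ ranges over a compact subset of $\Pi_\C$, and the constants are
uniform on it. For $0<\epsilon\le1$ define
$$
N_\epsilon(x)=\sup\bigl\{|\ell_x(\phi)|:\ \phi\text{ is holomorphic and }|\phi|\le1
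\text{ on }O_x(\epsilon/\la x\ra)\bigr\}.
$$
This function increases as $\epsilon$ decreases. By Montel's theorem it is upper
semicontinuous in $x$. We shall take $K=e^{|x|^2}N_1$.

\point{Motion of an orbit.}
Suppose that the points of $O_x$ move along a holomorphic vector field
$\mathsf E=\beta\cdot\partial_x+\widetilde\beta\cdot\partial_\xi$. We compute $\mathsf Ef$ from
(\ref{eq:f}), and move the reflections from $f$ to the other factor in the sum over $O_x$.
This shows that the derivative of $\ell_x(\phi)$ equals $\ell_x(\mathsf Q\phi)$, where
\begin{multline}
\mathsf Q\phi=\mathsf E\phi-(\beta\cdot\xi+x\cdot\widetilde\beta)\,\phi\\
+\sum_sc_s\Bigl[(s^{-1}\otimes1)\Bigl(\frac{\alpha_s(\beta)}{\alpha_s(x)}\,\phi\Bigr)
+(1\otimes s)\Bigl(\frac{\ov\alpha_s(\widetilde\beta)}{\ov\alpha_s(\xi)}\,\phi\Bigr)\Bigr].
\label{eq:Q}
\end{multline}

\point{A tube around a flat.}
Let $Z$ be a flat of codimension $j$. Put
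$$
Z_\epsilon=\{y\in Z:\ |\alpha_s(y)|\ge\epsilon/\la y\ra\ \text{ for all }s\in R\setminus W_Z\}.
$$

\begin{lemma}
\label{l:tube}
Given $\epsilon$, for every sufficiently small $\eta>0$ there are $\epsilon'>0$ and $C$ with the
following property. For all $y\in Z_\epsilon$ and $r=\eta/\la y\ra$,
$$
\int_{|x'|\le r}N_\epsilon(y+x')^2\,dx'\le C\int_{r/2\le|x'|\le r}N_{\epsilon'}(y+x')^2\,dx',
$$
where $x'$ ranges over $Z^\perp$.
\end{lemma}

{\sc Proof.} {\it Step} 1. {\it A Hilbert norm.} Let $B=\{y+x':x'\in Z^\perp,\ |x'|<2r\}$ and
$Y=WB\times\ov{WB}$. If $g\notin W_Z$, then $V^g$ lies in a mirror not containing $Z$. Hence
$|gy-y|\ge c\,\epsilon/\la y\ra$ with $c>0$ depending only on $W$. For small $\eta$ this is much larger
than $r$. So $Y$ is a disjoint union of products of two balls, with centers at the points
$(gy,\ov{g'y})$.

Let $\mathcal A$ be the Bergman space of square integrable holomorphic functions on $Y$, with
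the volume of $Y$ normalized to $1$. For $x=y+x'\in\dot V$ with $|x'|\le r$, the map $\ell_x$ is a
bounded functional on $\mathcal A$. We claim that
\begin{equation}
N_\epsilon(x)\le\|\ell_x\|\le C\,N_{\epsilon'}(x),\qquad\epsilon'=\eta/4.
\label{eq:compare}
\end{equation}
The first inequality holds because $Y\subset O_x(\epsilon/\la x\ra)$. For the second, extend
$\phi\in\mathcal A$ to $O_x(\epsilon'/\la x\ra)$ by orthogonal projection onto the nearest component
of $Y$. The projected points stay in the concentric balls of radius $3r/2$, where
$|\phi|\le C\|\phi\|$.

\smallskip

{\it Step} 2. {\it A differential inequality.} Put $x_t=y+tx'$, $0<t\le1$. As $\log t$ varies,
$O_{x_t}$ moves along the field $\mathsf E$ that equals, on each component of $Y$, the Euler field
with respect to the center. On the component with center $(gy,\ov{g'y})$ we have $\beta=x-gy$ and
$\widetilde\beta=\xi-\ov{g'y}$. Hence $|\beta\cdot\xi+x\cdot\widetilde\beta|\le C\eta$ on $Y$. The ratio
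$\alpha_s(\beta)/\alpha_s(x)$ equals $1$ if $s$ fixes $gy$. Otherwise it is holomorphic and
$O(\eta/\epsilon)$. The same applies to the second ratio in (\ref{eq:Q}). Therefore
$$
t\frac d{dt}\,\ell_{x_t}=\ell_{x_t}\circ(\mathsf Q_0+\mathsf Q_1),\qquad\|\mathsf Q_1\|_{\mathcal A}\le C\eta/\epsilon.
$$
Here $\mathsf Q_0$ preserves each component of $Y$. On each of them it is unitarily equivalent to
$$
\Bigl(E+\sum_{s\in R\cap W_Z}c_ss^{-1}\Bigr)\otimes1+1\otimes\Bigl(E+\sum_{s\in R\cap W_Z}c_ss\Bigr),
$$
acting on functions of $(x',\xi')\in Z^\perp\times\ov{Z^\perp}$. This operator is diagonal in an
orthonormal basis of bihomogeneous polynomials lying in isotypic subspaces. The polynomials of a
given degree on $Z^\perp$ and on $\ov{Z^\perp}$ form dual representations of $W_Z$. So the two
operators in parentheses have the same eigenvalues, namely those of $\mathbf h_Z-j/2$. By the
definition of $\Pi_\C$, all eigenvalues of $\mathsf Q_0$ have real part at least $-j+2\sigma$ for some
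$\sigma>0$.

Take $\eta$ so small that $\|\mathsf Q_1\|\le\sigma$. Expand $\|\ell_{x_t}\|^2$ in the above basis. The series
can be differentiated termwise, since $\ell_{x_t}$ is a combination of evaluations at interior
points. We obtain
$$
t\frac d{dt}\|\ell_{x_t}\|^2\ge2(-j+\sigma)\|\ell_{x_t}\|^2,\qquad\text{whence}\qquad
\|\ell_{x_t}\|\le t^{-j+\sigma}\|\ell_{x_1}\|.
$$

\smallskip

{\it Step} 3. The real dimension of $Z^\perp$ is $2j$. So the integral of $\|\ell_{y+x'}\|^2$ over the shell
$2^{-m-1}r\le|x'|\le2^{-m}r$ is at most $2^{-2m\sigma}$ times the integral over the outer shell $m=0$.
Sum over $m\ge0$ and apply (\ref{eq:compare}). \hfill$\square$

\point{Proof of Proposition \ref{pr:estimate}.}
Let $V_j(\epsilon)$ be the set of points whose distance from every flat of codimension $>j$ is at
least $\epsilon/\la x\ra$. Fix $m_0>2M+n$. We show by induction on $j$ that for every $\epsilon$
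\begin{equation}
\int_{V_j(\epsilon)}N_\epsilon(x)^2\,e^{2|x|^2}\la x\ra^{-2m_0}\,dx\le C_\epsilon.
\label{eq:induction}
\end{equation}
For $j=0$ this follows from (\ref{eq:crude}), since $N_\epsilon(x)\le\max_w|F_w(x)|$.

Let $j\ge1$ and let $\eta$ be small. Consider $x\in V_j(\epsilon)$ lying within $\eta/\la x\ra$ of a flat
$Z$ of codimension $j$. Then $x=y+x'$ with $|x'|\le\eta/\la y\ra$ and $y\in Z_{c\epsilon}$, where $0<c\le1$ depends
only on $W$. All other points of $V_j(\epsilon)$ lie in $V_{j-1}(\eta)$, where the induction hypothesis
applies.

On the tube around $Z_{c\epsilon}$ we use Lemma \ref{l:tube} with $c\epsilon$ in place of $\epsilon$. The weight
$e^{2|x|^2}\la x\ra^{-2m_0}$ is constant on each fiber of the tube up to a bounded factor. Hence the
integral over the tube is bounded by a constant times the integral of the same kind, with
$N_{\epsilon'}$, over the union of the outer shells. A point of an outer shell is at distance at least
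$\eta/(2\la y\ra)$ from $Z$. Any other flat of codimension $\ge j$ lies in a mirror not containing $Z$, and
its distance from this point is at least $(c\epsilon-\eta)/\la y\ra$. So the outer shells lie in some
$V_{j-1}(\epsilon'')$, and (\ref{eq:induction}) follows.

Finally, $V_n(\epsilon)=V$. \hfill$\square$

\section{Symmetry of differential operators}
\label{s:symmetry}

The operators $L_p$ have high order and singular coefficients. Nevertheless integration by parts
on $\cS_k$ produces no boundary terms.

\begin{proposition}
\label{pr:parts}
Let $k,k^t\in\Pi_\C$, $u\in\cS_k$, $v\in\cS_{k^t}$. For $a\in A_k$, and also for $a\in\ov A_{k^t}$,
\begin{equation}
\int_V(au)\,v\,dx=\int_Vu\,(a^tv)\,dx.
\label{eq:parts}
\end{equation}
\end{proposition}

{\sc Proof.} First let $M<1/4$; note that $M$ is the same for $k$ and $k^t$. Take $u\in\cM_k$ and
$v\in\cM_{k^t}$. By (\ref{eq:crude}) their product is $O\bigl(e^{-|x|^2}(1+\delta^{-4M})\bigr)$. The same is
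true of $(T_j[k]u)v$ and $u\,T_j[k^t]v$, since the modules are invariant.

Choose a smooth function $\chi$ on $\R$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Put
$\chi_\epsilon=\prod_s\chi(|\alpha_s(x)|^2/\epsilon^2)$. This function is $W\times W$-invariant, so
$[T_j,\chi_\epsilon]=\partial_j\chi_\epsilon$. By (\ref{eq:transpose}),
$$
\int_X\chi_\epsilon\bigl((T_j[k]u)\,v+u\,T_j[k^t]v\bigr)=-\int_X(\partial_j\chi_\epsilon)\,uv.
$$
The derivative $\partial_j\chi_\epsilon$ is $O(1/\epsilon)$ and is supported in $\{\delta\le C\epsilon\}$. The mirrors have
real codimension $2$, so the right-hand side is $O(\epsilon^{1-4M})$ and tends to $0$. Thus
$\int_X(au)v=\int_Xu(a^tv)$ for $a=T_j[k]$. For $a=x_j$ and $a\in W$ this is obvious. Hence it holds for
all $a\in\bH_k$, and in the same way for all $a\in\ov\bH_{k^t}$. Restricting to invariant functions, we get
(\ref{eq:parts}) for small $k$.

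Now fix polynomials $\phi_1$, $\phi_2$ and a word $a_0$ in the generators. Put $u=\ell[k](\phi_1)$,
$v=\ell[k^t](\phi_2)$ and $a=\be a_0\be$. By (\ref{eq:rel}) and (\ref{eq:f}), we have $au=\ell[k](\phi_3)$ and
$a^tv=\ell[k^t](\phi_4)$, where $\phi_3$, $\phi_4$ are polynomials whose coefficients are polynomial in $k$. All four
functions are pointwise holomorphic in $k$. By Proposition \ref{pr:estimate} they are locally bounded
in $L^2(V)$ on the set $\{k:k,k^t\in\Pi_\C\}$. So both sides of (\ref{eq:parts}) are holomorphic on this
set. It is convex and contains $0$, and the identity theorem completes the proof. \hfill$\square$

\section{Density}
\label{s:density}

The space $\cS_k$ contains $\psi$ multiplied by any polynomial in the holomorphic and antiholomorphic
invariants. These products are not dense in general, so we use the whole of (\ref{eq:S}) to construct
wave packets.

\begin{proposition}
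\label{pr:density}
For $k\in\Pi_\C$ and any $m\ge0$, the space $\cS_k$ is dense in $L^2(V,\la x\ra^{2m}dx)^W$.
\end{proposition}

By Proposition \ref{pr:estimate}, $\cS_k$ is contained in this space. Let $g$ be an invariant function
such that $g\la x\ra^{-m}\in L^2(V)$ and $\int gu\,dx=0$ for all $u\in\cS_k$. We must show that $g=0$.

\point{Dilations.}

\begin{lemma}
\label{l:dilation}
For every entire function $\phi$ of exponential type and every $t>0$,
$$
\int_Vg(x/t)\,\ell_x(\phi)\,dx=0.
$$
\end{lemma}

{\sc Proof.} First let $\phi$ be a polynomial of degree $d$, and put $u=\ell(\phi)$. Let $\mathsf D$ be the
real Euler operator on $V$. By (\ref{eq:Q}) with $\beta=x$ and $\widetilde\beta=\xi$,
$$
\mathsf D^iu=\ell(\mathsf Q^i\phi),\qquad
\mathsf Q=\mathsf E-2\,x\cdot\xi+\sum_sc_s(s^{-1}\otimes1+1\otimes s).
$$
For a polynomial with homogeneous parts $\phi_l$, put
$|\phi|_r=\sum_lr^l\max_{|x|,|\xi|\le1}|\phi_l|$. Then
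$$
|\mathsf Q\phi|_r\le(\deg\phi+2M+2r^2)\,|\phi|_r,
$$
and $\mathsf Q$ raises the degree by at most $2$. Using $b^i\le8^i\,i!\,e^{b/8}$ for $b\ge0$, we obtain
$$
|\mathsf Q^i\phi|_r\le(d+2i+2M+2r^2)^i|\phi|_r\le C^{i+1}\,i!\,r^de^{r^2/4},\qquad r\ge1.
$$
Apply (\ref{eq:estimate}) with $r=\la x\ra$. This gives
$$
|\mathsf D^iu(x)|\le C^{i+1}\,i!\,K(x)\,e^{-|x|^2/2}.
$$
Hence $I(\tau)=\int g(x)\,u(e^\tau x)\,dx$ is real analytic on $\R$. Its derivatives at $0$ are the integrals
$\int g\,\mathsf D^iu\,dx$, and they vanish because $\mathsf D^iu\in\cS_k$. So $I=0$, which is the assertion for
polynomials.

The Taylor polynomials of a function of exponential type have a common majorant
$Ce^{C(|x|+|\xi|)}$. The general case follows from (\ref{eq:estimate}) by dominated convergence.
\hfill$\square$

\point{Wave packets. Proof of Proposition \ref{pr:density}.}
Let $x_0\in\dot V$ be a Lebesgue point of $g$, and let $r=\delta(x_0)/4$. For large $t$ put $q=tx_0$ and
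$$
\phi_q(x,\xi)=\exp\bigl(x\cdot\ov q+q\cdot\xi-|q|^2\bigr).
$$
At a point $(x_1,\ov x_2)\in O_x$ we have
\begin{equation}
|\phi_q|\,e^{-|x|^2}=\exp\bigl(-\tfrac12|x_1-q|^2-\tfrac12|x_2-q|^2\bigr),
\label{eq:packet}
\end{equation}
and $\phi_q>0$ if $x_1=x_2$.

Let $d(x)=\dist(x,Wq)$. By (\ref{eq:estimate}) and (\ref{eq:packet}),
$$
|\ell_x(\phi_q)|\le K(x)\,e^{2|q|-d(x)^2}.
$$
By the Cauchy--Schwarz inequality, the region $d(x)\ge rt$ contributes $O(e^{Ct-r^2t^2/2})$ to the
integral $\int g(x/t)\ell_x(\phi_q)\,dx$.

The rest of $V$ consists of $|W|$ disjoint balls, which contribute equally. In the ball $|x-q|\le rt$ we
have $\delta(x)\ge2rt$, and $|wx-q|\ge3rt$ for $w\ne1$. So (\ref{eq:far}) and (\ref{eq:packet}) give
$$
\ell_x(\phi_q)=|W|^{-2}e^{-|x-q|^2}\bigl(1+O(t^{-2})\bigr)+O(e^{-r^2t^2}).
$$
Since $x_0$ is a Lebesgue point, it follows that
$$
\lim_{t\to\infty}\int_Vg(x/t)\,\ell_x(\phi_q)\,dx=\frac{\pi^n}{|W|}\,g(x_0).
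$$
By Lemma \ref{l:dilation} the left-hand side is $0$. Hence $g=0$ almost everywhere. \hfill$\square$

\section{The operator $\cF_k$ is unitary}
\label{s:unitary}

We now prove Theorems \ref{th:main}, \ref{th:transform} and \ref{th:trace}. Let $k\in\Pi$, so that also
$k^t\in\Pi$. Write $\psi=\psi[k]$ and $\psi'=\psi[k^t]$. By (\ref{eq:equiv}), $\psi'=\ov\psi$.

\point{Isometry.}
Let $a,b\in A_k$. Then $\ov b\in\ov A_k$ acts on $\cS_{k^t}$, while $\ov b^{\,t}\in\ov A_{k^t}$ acts on $\cS_k$ and
commutes with $a$. Applying Proposition \ref{pr:parts} twice, we find
\begin{equation}
\la a\psi,b\psi\ra=\int(a\psi)(\ov b\psi')=\int(a\,\ov b^{\,t}\psi)\,\psi'
=\int(\ov b^{\,t}\psi)(a^t\psi')=\la a^t\psi',b^t\psi'\ra.
\label{eq:isometry}
\end{equation}
So (\ref{eq:F}) is a well-defined isometry of $\cS_k$ onto $\cS_{k^t}$, with inverse $\cF_{k^t}$. Both
spaces are dense by Proposition \ref{pr:density}. This proves Theorem \ref{th:transform}.a.

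\point{Bispectrality.}
The invariance of $\cS_k$ follows from (\ref{eq:S}). By (\ref{eq:transpose}) and (\ref{eq:Lpsi}) we have
$L_p^t\psi'=p(\ov x)\psi'$. Taking complex conjugates, we get $L_p^+\psi=\ov{p(\ov x)}\,\psi$. The operators
$p(\ov x)$ and $L_p^+$ are antiholomorphic, while $\ov{p(\ov x)}$ is a holomorphic polynomial and belongs to
$A_k$. Hence
\begin{align*}
\cF_k(L_pa\psi)&=a^tL_p^t\psi'=p(\ov x)\,a^t\psi',\\
\cF_k(L_p^+a\psi)&=\cF_k\bigl(a\,\ov{p(\ov x)}\,\psi\bigr)=\ov{p(\ov x)}\,a^t\psi'.
\end{align*}
This is (\ref{eq:diag}). Relations (\ref{eq:dual}) follow from (\ref{eq:diag}) for the coupling $k^t$, because
$\cF_{k^t}=\cF_k^{-1}$. This proves Theorem \ref{th:transform}.b.

\point{Domains of self-adjointness.}
By Proposition \ref{pr:density}, $\cS_{k^t}$ is a core for the multiplication by any invariant polynomial
in $y$, $\ov y$. So the closure of $L_p$ on $\cS_k$ is the normal operator
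$$
\mathbf L_p=\cF_k^{-1}\,p(\ov y)\,\cF_k,
$$
and the closure of $L_p^+$ is $\mathbf L_p^*$. Likewise, the closures of the operators (\ref{eq:ReIm}) are
conjugate by $\cF_k$ to the multiplications by the real and imaginary parts of $p(\ov y)$. They are
therefore self-adjoint and commute in the sense of Nelson.

For $v\in\cD$ and $u\in\cS_k$ we have $\la v,L_p^+u\ra=\la L_pv,u\ra$. Since $\cS_k$ is a core for
$\mathbf L_p^*$, the function $v$ lies in the domain of $\mathbf L_p$, and $\mathbf L_pv=L_pv$. In the same way
$\mathbf L_p^*v=L_p^+v$. This proves Theorem \ref{th:transform}.c. The map
$y\mapsto(p_1(\ov y),\dots,p_n(\ov y))$ identifies $V/W$ with $\C^n$ and preserves the Lebesgue measure
class. Theorem \ref{th:main} follows.

\point{The kernel.}
Let $\cB$ be the $W\times W$-invariant Schwartz kernel of $\cF_k$ on $\dot V\times\dot V$. Relations
(\ref{eq:diag})--(\ref{eq:dual}) extend to the closures of the operators. By the previous subsection, these
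closures extend the differential operators on $\cD$. Taking adjoints, we see that they act as
differential operators in the sense of distributions on $\dot V$. So $\cB$ satisfies the four systems of
Theorem \ref{th:transform}.d as a distribution.

Choose homogeneous $q_1,\dots,q_n\in\cP$ of the same degree with no common zero except $0$, for
instance suitable powers of homogeneous generators. Then $\cB$ is annihilated by
$$
\sum_i\Bigl[\bigl(\ov{L_{q_i}}\,L_{q_i}^t\bigr)_x+\bigl(L_{q_i}^+[k^t]\,L_{q_i}[k^t]\bigr)_y
-|q_i(\ov x)|^2-|q_i(\ov y)|^2\Bigr].
$$
This operator is elliptic on $\dot V\times\dot V$ and has real analytic coefficients. Hence $\cB$ is real
analytic. Theorem \ref{th:transform} is proved. \hfill$\square$

\point{Proof of Theorem \ref{th:trace}.}
For $b\in\bH_k$ we have
$$
\ov b\,f[k^t]=\rho(b)^t\,f[k^t],\qquad\ov b^{\,t}f[k]=\rho^{-1}(b)\,f[k].
$$
For generators this follows from (\ref{eq:f}) and the diagonal invariance of $f$. It extends to products
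because the two Cherednik algebras commute. For $a,b\in A_k$ we substitute these relations into the
second and third expressions in (\ref{eq:isometry}). Using Proposition \ref{pr:parts}, we get
$$
\la a\psi,b\psi\ra=\Tr\bigl(\rho(b)\,a\bigr)=\Tr\bigl(a\,\rho^{-1}(b)\bigr).
$$
Since $\rho^4=1$, this gives the twisted trace identity.

It remains to show that $a\psi=0$ implies $a=0$. In that case $a$ annihilates
$\ov A_{k^t}\psi=\cS_k$. So $\int(a^tv)u\,dx=0$ for all $v\in\cD$ and $u\in\cS_k$. By density $a^tv=0$ for all
$v\in\cD$, and hence $a=0$. \hfill$\square$

\section{The size of the domain}
\label{s:domain}

The following lemma adapts an argument of Opdam \cite{Opd} on fake degrees.

\point{Integral couplings.}

\begin{lemma}
\label{l:vertex}
Suppose that for every mirror $H$ the numbers $\mu_{H,j}$ form a permutation of $0,\dots,|W_H|-1$. Then
all eigenvalues of $E+\sum_{s\in R}c_ss^{-1}$ on $\C[V]$ are nonnegative integers.
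\end{lemma}

{\sc Proof.} Let $P$ be a homogeneous eigenvector with eigenvalue $\mu$. Take a multivalued solution of the
flat system $d\Phi_w=\sum_sc_s\Phi_{sw}\,d\log\alpha_s$ for which the function
$$
u(x)=\sum_wP(w^{-1}x)\,\Phi_w(x)
$$
is not identically zero. A direct computation gives $Eu=\mu u$. It suffices to show that $u$ is entire.

Near a generic point of a mirror $H$ with $|W_H|=m$, use coordinates $(\alpha,y)$, where $\alpha$ is an
equation of $H$ and $y\in H$. For a holomorphic function $\phi$ put
$$
[\phi]_w=\sum_{g\in W_H}\phi(g^{-1}x)\,\Phi_{gw}(x).
$$
Let $\mathbf u$ be the vector with entries $[\alpha^j]_w$, where $0\le j<m$ and $w$ runs over representatives of
$W_H\backslash W$. Every $[\phi]_w$ is a combination of these entries with coefficients holomorphic in
$(\alpha^m,y)$. In particular, this is true of $u$. We have
$$
\alpha\partial_\alpha[\alpha^j]_w=\mu_{H,j}[\alpha^j]_w+
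\sum_{s\in R\setminus W_H}c_s\bigl[\alpha^{j+1}\partial_\alpha\log\alpha_s\bigr]_{sw}.
$$
Thus $\alpha\partial_\alpha\mathbf u=\mathbf M(\alpha^m,y)\mathbf u$ with holomorphic $\mathbf M$. The matrix $\mathbf M(0,y)$ is block
triangular with distinct scalar diagonal blocks $\mu_{H,j}$. So it is diagonalizable, and its
eigenvalues lie in $\{0,\dots,m-1\}$. In the variable $\alpha^m$ the system is therefore nonresonant.
Its solutions have the form $\mathbf G(\alpha^m)\,\alpha^{\mathbf M(0,y)}\mathbf c$ with holomorphic $\mathbf G$, and are
holomorphic at $\alpha=0$.

Outside $H$, the vector $\Phi$ is obtained from $\mathbf u$ by a single-valued invertible matrix. Hence $\Phi$
has trivial monodromy around every mirror, and is single-valued on $\dot V$. The function $u$ extends
holomorphically across the generic points of the mirrors, and by Hartogs' theorem it is entire.
\hfill$\square$

\point{Proof of Proposition \ref{pr:domain}.}
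a) The vectors $(\mu_{H,j})_j$, one for each orbit of mirrors, are affine coordinates of $k$, subject only
to $\sum_j\mu_{H,j}=m(m-1)/2$. The eigenvalue of $\sum c_ss^{-1}$ in an irreducible representation of $W_Z$
is a normalized trace. So it is a linear combination of the numbers $\mu_{H,j}-j$ with real coefficients.
Applying Lemma \ref{l:vertex} to $W_Z$ and using convexity, we see that all eigenvalues of $\mathbf h_Z$ have
real part at least $\frac12\dim Z^\perp$. For a real reflection, $(\mu_{H,0},\mu_{H,1})=(k_s,1-k_s)$.

b) An irreducible real group of rank $n$ has $nh/2$ reflections, and the irreducible components of $W_Z$
have Coxeter numbers at most $h$. Hence the norm of $\sum_{s\in R\cap W_Z}s$ is at most
$\frac h2\dim Z^\perp$. By the bound in a), the eigenvalues of $\mathbf h_Z$ remain positive when $k$ is at
distance less than $1/h$ from $[0,1]$. Conversely, for $Z=0$ the polynomials $1$ and $\prod_s\alpha_s$ are
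eigenvectors with eigenvalues $\frac n2(1+kh)$ and $\frac n2(1+(1-k)h)$. \hfill$\square$

\end{document}
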